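# Short proofs of coherence by decreasing diagrams and of the coherent presentation of the 0-Hecke monoid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yudin proved that decreasing critical diagrams, together with the loops at semi-normal words, give a coherent presentation of a monoid. He deduced a coherent presentation of the 0-Hecke monoid of the symmetric group. We give short, self-contained proofs of both theorems. The first follows from one inequality for an ordinal-valued distance, which also reproves van Oostrom's decreasing diagrams theorem. The second follows by induction on the rank and needs no confluence or termination argument. We also show that one of Yudin's families of relations is redundant.

## 1. Statements and previous work

### 1.1 Coherent presentations

We write $f;g$ for "first $f$, then $g$". Juxtaposition denotes concatenation of words, composition of functors, or horizontal composition of natural transformations.

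Let $\langle X,R\rangle$ be a presentation of a monoid $M$, and let $[w]\in M$ be the value of a word $w$. A *step* $xry\colon xuy\to xvy$ consists of a rule $r\colon u\to v$ in $R$ and two words $x,y$. Words and steps form a directed graph.

In any directed graph we call the edges steps. A *path* $a\twoheadrightarrow b$ follows steps forwards and may be empty; we then call $b$ a *reduct* of $a$. A *zigzag* may also follow steps backwards. A vertex is *semi-normal* if it is a reduct of each of its reducts.

Two steps that rewrite disjoint factors of a word can be performed in either order. This gives a *natural square*. Two distinct steps whose factors overlap and together cover the word form a *critical pair*. This includes the case where one factor contains the other.

An *action* of $M$ on a category $\mathcal C$ consists of endofunctors $F_m$ ($m\in M$) and isomorphisms $\lambda_{m,m'}\colon F_mF_{m'}\to F_{mm'}$ and $\eta\colon F_1\to\mathrm{Id}$. These must satisfy the associativity axiom, $\lambda_{1,m}=\eta F_m$ and $\lambda_{m,1}=F_m\eta$. Actions form a category $[M;\mathcal C]$, whose morphisms are the families of natural transformations compatible with $\lambda$ and $\eta$.

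Let $\mathcal Z$ be a set of equations between parallel zigzags. An object of $[X,R,\mathcal Z;\mathcal C]$ consists of endofunctors $F_x$ ($x\in X$) and isomorphisms $\tau_r\colon F^u\to F^v$, one for each rule $r\colon u\to v$, satisfying $\mathcal Z$. Here $F^{x_1\cdots x_k}=F_{x_1}\cdots F_{x_k}$. Morphisms are the families of natural transformations compatible with $\tau$.

There is a restriction functor
$$\mathrm{Res}\colon[M;\mathcal C]\to[X,R,\mathcal Z;\mathcal C],$$
recalled in §2. We call $\langle X,R,\mathcal Z\rangle$ *coherent* if Res is an equivalence for every $\mathcal C$.

### 1.2 The general criterion

Let $\succeq$ be a preorder on steps, with strict part $\succ$ and associated equivalence $\sim$. It is *well-founded* if there is no infinite strictly descending chain. It is *monomial* if multiplication by a word on either side preserves $\succ$ and $\sim$.

Let $e,g$ be steps with a common source. A *decreasing diagram* for them is a pair of parallel paths $e;p$ and $g;q$ such that $p$ consists of

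- some steps $\prec e$, followed by
- at most one step $\sim g$, followed by
- some steps, each of which is $\prec e$ or $\prec g$,

and $q$ has the same form with $e$ and $g$ exchanged. Any of these parts may be empty. We also regard the diagram as the equation $e;p=g;q$.

**Theorem A** ([Y, Theorem 6.3]). *Suppose that:*

1. *every word has a semi-normal reduct;*
2. *the steps carry a well-founded monomial preorder for which all natural squares are decreasing;*
3. *$\mathcal Y$ is a set of decreasing diagrams containing one for every critical pair.*

*Let $\mathcal L$ consist of the equations $p=1$ for all closed paths $p$ at semi-normal words. Then $\langle X,R,\mathcal Y\cup\mathcal L\rangle$ is coherent.*

In place of (1), Yudin assumes that the preorder $\twoheadrightarrow$ is well-founded, which implies (1).

### 1.3 The 0-Hecke monoid

Let $X=\{1,\dots,n\}$ and write $k'=k-1$. Call letters $s,t$ *distant* if $|s-t|\ge2$. The 0-Hecke monoid of $\Sigma_{n+1}$ is presented by the rules
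$$a_k\colon kk\to k,\qquad b_k\colon kk'k\to k'kk',\qquad c_{st}\colon st\to ts\quad(s,t\text{ distant}).$$
If $t$ is distant from every letter of $w$, let $\sigma_{t,w}\colon tw\to wt$ be the path that moves $t$ across $w$ one letter at a time.

Yudin's first four families of equations are
$$c_{st};c_{ts}=1,\tag{I}$$
$$tr;\sigma_{t,v}=\sigma_{t,u};rt.\tag{N}$$
In (N), the rule $r\colon u\to v$ is $a_k$, or $b_k$, or $c_{ji}$ with $t>j>i$, and $t$ is distant from the letters of $u$.

In his other five families we abbreviate $k,k-1,k-2$ to $3,2,1$. The index $k$ takes every value for which the letters used lie in $X$. Each equation identifies the two paths shown, and the factor about to be rewritten is underlined.

$$\begin{aligned}
&3\underline{33}\to\underline{33}\to3\\
=\ &\underline{33}3\to\underline{33}\to3
\end{aligned}\tag{H1}$$

$$\begin{aligned}
&32\underline{33}\to\underline{323}\to232\\
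=\ &\underline{323}3\to2\underline{323}\to\underline{22}32\to232
\end{aligned}\tag{H2}$$

$$\begin{aligned}
&3\underline{323}\to\underline{323}2\to23\underline{22}\to232\\
=\ &\underline{33}23\to\underline{323}\to232
\end{aligned}\tag{H3}$$

$$\begin{aligned}
&32\underline{323}\to3\underline{22}32\to\underline{323}2\to23\underline{22}\to232\\
=\ &\underline{323}23\to23\underline{22}3\to2\underline{323}\to\underline{22}32\to232
\end{aligned}\tag{H4}$$

$$\begin{aligned}
&321\underline{323}\to3\underline{212}32\to\underline{31}2132\to132\underline{13}2\\
&\qquad\to1\underline{323}12\to123\underline{212}\to12\underline{31}21\to121321\\
=\ &32\underline{13}23\to\underline{323}123\to23\underline{212}3\to2\underline{31}213\\
&\qquad\to2132\underline{13}\to21\underline{323}1\to\underline{212}321\to121321
\end{aligned}\tag{H5}$$

**Theorem B** ([Y, §7]). *The equations* (I), (N) *and* (H1)–(H5) *give a coherent presentation of the 0-Hecke monoid.*

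This theorem is applied to quantum Borel groups in [SY].

### 1.4 Previous proofs

Yudin derives Theorem A from the theorem of Klop, van Oostrom and de Vrijer that tiling by decreasing diagrams terminates [KOV]. That theorem is proved by analysing infinite reduction diagrams. Alleaume and Malbos [AM] prove a related criterion for strictly decreasing systems, using a multiset measure.

Behind both lies van Oostrom's confluence theorem [O]. Its original proof extends decreasingness to diagrams of arbitrary paths. It then shows that pasting preserves this property and lowers a multiset measure; see the detailed account in [Z]. Other proofs use diagram techniques [BKO] or well-founded orders on zigzags [FO].

The only proof of Theorem B that I know is Yudin's. He adds rules of unbounded length and constructs a preorder on steps. He checks that all natural and critical diagrams are decreasing and determines the loops. Finally he removes the added rules by a series of inductions.

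The five source words of (H1)–(H5) also arise for permutations. Lafont [L] and Guiraud–Malbos [GM] treat that case by convergent rewriting of string diagrams. Elias [E] treats Hecke-type algebras by extending Manin–Schechtman theory.

### 1.5 What is new

The theorems are Yudin's. The contribution here is the following.

- **Theorem A** is reduced to the inequality $d(y)+\ell(e)\le d(x)+\ell(e)$ for a single step $e\colon x\to y$, where $\ell$ is a weight and $d$ is a shortest-path distance. Its proof inspects one decreasing diagram. There are no tilings, pasting lemmas or orders on zigzags, and van Oostrom's theorem is proved rather than quoted.
- **Theorem B** is proved directly from the given rules, independently of Theorem A. Each of (H1)–(H5) is used once, exactly as written.
- The family (H4) is shown to be redundant.

Several ingredients are borrowed. Our length of a path is van Oostrom's lexicographic maximum measure [O], read as an ordinal; for measured reductions see also [OT]. Distances to semi-normal forms are used in [AM], there to construct labels. The columns of §4 are the classical coset representatives of $\Sigma_n$ in $\Sigma_{n+1}$, as in the normal forms of [L], and we use them in the manner of Reidemeister–Schreier rewriting. Lemma 1 is standard (compare [D] and [GGM]), and we prove it for completeness. No result from the references is used in the proofs.

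## 2. Reduction to a groupoid

Let $\mathcal G(\mathcal Z)$ be the groupoid generated by the graph of words and steps, modulo the natural squares and the equations of $\mathcal Z$ in all contexts $x(-)y$. The natural squares give the *interchange law*
$$fv;\bar ug=ug;f\bar v\qquad(f\colon u\to\bar u,\ g\colon v\to\bar v).$$
A groupoid is *thin* if any two parallel morphisms are equal.

**Lemma 1.** *If $\mathcal G(\mathcal Z)$ is thin, then $\langle X,R,\mathcal Z\rangle$ is coherent.*

*Proof.* Given an action, put $F_x=F_{[x]}$. Define $\Lambda_w\colon F^w\to F_{[w]}$ by $\Lambda_\varnothing=\eta^{-1}$ and $\Lambda_{xw}=F_x\Lambda_w;\lambda_{[x],[w]}$ for $x\in X$. The axioms give $\Lambda_x=1$ and, by induction on $u$,
$$\Lambda_{uv}=\Lambda_u\Lambda_v;\lambda_{[u],[v]}.\tag{1}$$
The functor Res sets $\tau_r=\Lambda_u;\Lambda_v^{-1}$ for $r\colon u\to v$. By (1), every step, and hence every zigzag, from $w$ to $\bar w$ evaluates to $\Lambda_w;\Lambda_{\bar w}^{-1}$. So the equations $\mathcal Z$ hold.

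*Res is fully faithful.* Let $\nu\colon\mathrm{Res}\,F\to\mathrm{Res}\,F'$ be a morphism, and put $\nu^{x_1\cdots x_k}=\nu_{x_1}\cdots\nu_{x_k}$. A morphism of actions $\rho$ restricting to $\nu$ must satisfy
$$\rho_{[w]}=\Lambda_w^{-1};\nu^w;\Lambda'_w .$$
Since $\nu$ is compatible with $\tau$, the right side is unchanged when a step is applied to $w$. The formula therefore defines a family $\rho$. This family is compatible with $\lambda$ by (1), is compatible with $\eta$ by the case $w=\varnothing$, and restricts to $\nu$ by the case $w=x$.

*Res is essentially surjective.* Let $(F,\tau)$ satisfy $\mathcal Z$. Evaluation of zigzags factors through $\mathcal G(\mathcal Z)$. So if $[u]=[v]$, all zigzags from $u$ to $v$ give the same isomorphism $F^u\to F^v$, which we call canonical. Inverses and vertical and horizontal composites of canonical isomorphisms are canonical.

Choose a word $w_m$ for each $m\in M$. Put $G_m=F^{w_m}$, and take $\lambda$ and $\eta$ canonical. The axioms of an action hold, because each equates canonical isomorphisms attached to the same pair of words. For the same reason, the canonical maps $G_{[x]}\to F_x$ form an isomorphism $\mathrm{Res}\,G\to(F,\tau)$. ∎

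## 3. Proof of Theorem A

Call a directed graph *decreasing* if its steps carry a well-founded preorder and a decreasing diagram has been chosen for every two steps with a common source.

We use elementary facts about ordinal addition. It is associative, weakly increasing in its left argument and strictly increasing in its right argument. Powers of $\omega$ satisfy the *absorption law*: $K+N=N$ if $K<N$. Hence, for powers $K\le N$ of $\omega$,
$$\xi+K\le\zeta+K\quad\Longrightarrow\quad\xi+N\le\zeta+N.\tag{2}$$

**Lemma 2** (van Oostrom's theorem). *In a decreasing graph, two vertices joined by a zigzag have a common reduct.*

*Proof.* Give each step $e$ the *weight* $\ell(e)=\omega^{\operatorname{rk}e}$, where $\operatorname{rk}e=\sup\{\operatorname{rk}g+1: g\prec e\}$. Strictly smaller steps have strictly smaller weights, and equivalent steps have equal weights. The *length* of a path $p=e_1;\dots;e_k$ is
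$$|p|=\ell(e_k)+\dots+\ell(e_1).$$
Note the reversed order.

Let $S$ be the set of reducts of one of the two vertices. Let $d(x)$ be the least length of a path from $x$ into $S$. If there is no such path, put $d(x)=\infty$, where $\infty$ exceeds all ordinals and $\infty+\xi=\infty$. Then $d(x)\le d(y)+|p|$ for every path $p\colon x\twoheadrightarrow y$.

Call a step $e\colon x\to y$ *good* if
$$d(y)+\ell(e)\le d(x)+\ell(e).$$
It suffices to show that all steps are good. The property $d\ne\infty$ then passes along steps in both directions, so the other vertex has a reduct in $S$.

Suppose some step is bad. Choose a bad step $g\colon a\to b$, of weight $B$, for which the pair $(d(a)+B,\ d(a))$ is lexicographically least. Put $\theta=d(a)+B$. Since $g$ is bad, $\theta\neq\infty$. Minimality has the following consequence.

> $(*)$ Let $N$ be a power of $\omega$. If $d(x)+N\le\theta$ and all steps of a path $x\twoheadrightarrow y$ have weight $<N$, then $d(y)+N\le d(x)+N$.

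Indeed, if the first step $x\to x_1$ has weight $K$, then $d(x)+K<\theta$, so this step is good. By (2), $d(x_1)+N\le d(x)+N\le\theta$, and we continue along the path.

We have $a\notin S$, since otherwise $d(b)=0$ and $g$ would be good. Let $e\colon a\to c$, of weight $A$, be the first step of a shortest path from $a$ into $S$. Then
$$d(a)=d(c)+A,\qquad\theta=d(c)+A+B.$$
Put $N=\max(A,B)$. The decreasing diagram for $e,g$ provides a path $q\colon b\twoheadrightarrow z$ and a path
$$c\twoheadrightarrow c_1\twoheadrightarrow c_2\twoheadrightarrow z.$$
The first part of the latter has weights $<A$, the second is at most one step of weight $B$, and the third has weights $<N$.

By $(*)$, $d(c_1)+A\le d(c)+A=d(a)$. So $d(c_1)<d(a)$, and by minimality the step $c_1\to c_2$, if present, is good. By (2),
$$d(c_2)+N\le d(c_1)+N\le d(c)+N\le\theta .$$
A second use of $(*)$ gives $d(z)+N\le d(c)+N$. Since $A+B$ equals $N$ or $N+B$, it follows that
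$$d(z)+A+B\le d(c)+A+B=\theta .$$

Finally, the shape of $q$ and absorption give
$$|q|+B=(\text{weights}<N)+(A\text{ or }0)+(\text{weights}<B)+B\le A+B.$$
Therefore $d(b)+B\le d(z)+|q|+B\le\theta$. So $g$ is good, a contradiction. ∎

To obtain coherence, we apply Lemma 2 to a graph whose vertices remember a morphism, as in the construction of a covering space. The next statement also yields [Y, Theorem 3.4] and its corollaries.

**Proposition 3.** *Let $f$ be a map from a decreasing graph to a category that makes the chosen diagrams commute. Let $b$ be a semi-normal vertex such that $f$ sends every closed path at $b$ to the identity. Then $f(p)=f(q)$ for all paths $p,q$ from a vertex $a$ to $b$. If $f$ sends all steps to isomorphisms, the same holds for zigzags.*

*Proof.* Form a graph whose vertices are the pairs $(x,\varphi)$ with $\varphi\colon f(a)\to f(x)$. Each step $e\colon x\to y$ gives steps $(x,\varphi)\to(y,\ \varphi;f(e))$. Compare these by comparing the underlying steps. Because $f$ makes the chosen diagrams commute, the two sides of each lift to paths with a common endpoint. So the new graph is decreasing.

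Lifting $p$ and $q$ joins $(a,1)$ to both $(b,f(p))$ and $(b,f(q))$. By Lemma 2 there are paths $p_1,q_1\colon b\twoheadrightarrow c$ with
$$f(p);f(p_1)=f(q);f(q_1).$$
Since $b$ is semi-normal, there is a path $t\colon c\twoheadrightarrow b$. Compose both sides with $f(t)$. As $p_1;t$ and $q_1;t$ are closed paths at $b$, we obtain $f(p)=f(q)$. ∎

**Proof of Theorem A.** Two steps from the same word are equal, or disjoint, or a critical pair in a context. In the first case, empty paths complete a decreasing diagram. In the other cases, use a natural square or a diagram of $\mathcal Y$ in context; the latter is decreasing because the preorder is monomial. Thus the graph of words is decreasing, and its chosen diagrams commute in $\mathcal G=\mathcal G(\mathcal Y\cup\mathcal L)$.

Given two parallel zigzags, extend both by the same path to a semi-normal word. By Proposition 3 the extensions are equal in $\mathcal G$, and hence so are the zigzags. So $\mathcal G$ is thin, and Lemma 1 applies. ∎

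## 4. Proof of Theorem B

We work in the groupoid $\mathcal G$ defined by (I), (N) and (H1)–(H5), and show that it is thin. The idea is to sweep a descending word through a given word from left to right. This turns any loop into a loop on a smaller alphabet.

### 4.1 Naturality

Put $\sigma_{w,t}=\sigma_{t,w}^{-1}$, which is consistent by (I), and put $\sigma_{w,\varnothing}=1$.

Equation (N) holds for every rule whose letters are distant from $t$. Indeed, for a rule of type $c$ it says, in view of (I), that the hexagon formed by the six orderings of three pairwise distant letters commutes. This does not depend on which of the three is called $t$.

The rules preserve the set of letters occurring in a word. So interchange extends (N) first to steps and then to zigzags. For any $f\colon u\to v$, and any $t$ distant from the letters of $u$, we get
$$tf;\sigma_{t,v}=\sigma_{t,u};ft,\qquad ft;\sigma_{v,t}=\sigma_{u,t};tf.$$
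We refer to these identities as *naturality*.

### 4.2 Sweeping a column through a word

An *$m$-column* is a word $[m,j]=m\,(m-1)\cdots j$ with $1\le j\le m+1$. It is empty when $j=m+1$.

For an $m$-column $C=[m,j]$ and a word $w$ in letters $\le m$, we define a path
$$\pi_C(w)\colon Cw\to\bar w\,\bar C,$$
where $\bar C$ is an $m$-column and $\bar w$ has letters $\le m-1$. For a single letter $i$ the definition is as follows.

| Case | $\pi_C(i)$ | $\bar w$ | $\bar C$ |
|---|---|---|---|
| $i\le j-2$ | $\sigma_{C,i}$ | $i$ | $C$ |
| $i=j-1$ | identity | $\varnothing$ | $Ci$ |
| $i=j$ | $[m,j+1]\,a_j$ | $\varnothing$ | $C$ |
| $i>j$, with $C=Uii'V$ | $Uii'\sigma_{V,i};\ Ub_iV;\ \sigma_{U,i'}\,ii'V$ | $i'$ | $C$ |

Longer words are processed one letter at a time. Thus $\pi_C(\varnothing)=1$, and if $\pi_C(u)$ ends at $\bar u\bar C$, then
$$\pi_C(uv)=\pi_C(u)v;\ \bar u\,\pi_{\bar C}(v).\tag{3}$$

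Two identities let us shorten a column. First, let $C=mD$ with $D$ an $(m-1)$-column, and let all letters of $w$ be $<m$. If $\pi_D(w)$ ends at $\bar w\bar D$, then
$$\pi_C(w)=m\,\pi_D(w);\ \sigma_{m,\bar w}\bar D.\tag{4}$$
Second, let $C=Dj$ with $D=[m,j+1]$, and let all letters of $w$ be $\ge j+2$. Then sweeping changes neither column, and
$$\pi_C(w)=D\,\sigma_{j,w};\ \pi_D(w)\,j.\tag{5}$$
For a single letter, both identities are read off the table. For longer words they follow from (3) and interchange.

**Lemma 4.** *Let $C$ be an $m$-column and $r\colon u\to v$ a rule in letters $\le m$. Then $\pi_C(u)$ and $\pi_C(v)$ end with the same column $\bar C$, and there is a morphism $z\colon\bar u\to\bar v$ with*
$$Cr;\ \pi_C(v)=\pi_C(u);\ z\bar C.\tag{6}$$

*Proof.* We use induction on the length of $C=[m,j]$.

**Case 1: $m$ does not occur in $r$.** If $C$ is empty, both sweeps are identities, and we take $z=r$. Otherwise write $C=mD$ and take the morphism $z$ given by induction for $D$. Its letters are $\le m-2$. By (4) and naturality,
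$$Cr;\pi_C(v)=m\pi_D(u);\ mz\bar D;\ \sigma_{m,\bar v}\bar D=\pi_C(u);\ z\,m\bar D.$$

**Case 2: all letters of $r$ are $\ge j+2$.** Write $C=Dj$ and take the morphism $z$ given by induction for $D$. By (5) and naturality,
$$Cr;\pi_C(v)=D\sigma_{j,u};\ \bigl(Dr;\pi_D(v)\bigr)j=\pi_C(u);\ zC.$$

**Case 3: $r$ is $a_m$ or $b_m$, and Case 2 does not apply.** If $C$ is empty, then $\pi_C(u)=r$ and $\pi_C(v)=1$, so we take $z=1$. Otherwise write $3,2,1$ for $m,m-1,m-2$. Five possibilities remain, and in each of them (6) is, step for step, one of the defining equations.

| $r$ | $C$ | $z$ | $\bar C$ | Equation (6) |
|---|---|---|---|---|
| $a_3$ | $3$ | identity | $3$ | (H1) |
| $a_3$ | $32$ | $a_2$ | $32$ | (H2) |
| $b_3$ | $3$ | identity | $32$ | (H3) |
| $b_3$ | $32$ | $a_2$ | $32$ | (H4) |
| $b_3$ | $321$ | $b_2$ | $321$ | (H5) |

**Case 4: $r$ is $c_{tm}$ or $c_{mt}$, with $t\le m-2$.** By (I) it suffices to treat $r=c_{tm}$.

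If $C$ is empty, (6) with $z=1$ is (I). If $C=m$, then (6) with $z=1$ reads
$$mc_{tm};\ a_mt;\ c_{mt}=c_{mt}m;\ ta_m,$$
which is a rearrangement of (N) for $a_m$.

Otherwise $C=PE$, where $P=mm'$ and $E$ is an $(m-2)$-column. Put $q=\pi_E(t)\colon Et\to y\bar E$. The letters of $q$ are $\le m-2$, and $y$ is either empty or a letter $\le m-3$. Two uses of (4) give $\pi_C(t)=Pq;\sigma_{P,y}\bar E$, and the table gives $\pi_C(m)=P\sigma_{E,m};b_mE$. Hence
$$\begin{aligned}
\pi_C(tm)&=Pqm;\ \sigma_{P,y}\bar Em;\ yP\sigma_{\bar E,m};\ yb_m\bar E\\
&=Pqm;\ P\sigma_{y\bar E,m};\ \sigma_{Pm,y}\bar E;\ yb_m\bar E&&\text{(interchange and (I))}\\
&=P\sigma_{Et,m};\ Pmq;\ b_my\bar E;\ \sigma_{m'P,y}\bar E&&\text{(naturality, twice)}\\
&=P\sigma_{Et,m};\ b_mEt;\ m'Pq;\ \sigma_{m'P,y}\bar E&&\text{(interchange)}\\
&=Cc_{tm};\ \pi_C(mt);\ \sigma_{m',y}P\bar E .
\end{aligned}$$
So (6) holds with $z=\sigma_{m',y}^{-1}$. ∎

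**Proof of Theorem B.** We show by induction on $m$ that a word in letters $\le m$ has no automorphism in $\mathcal G$ other than the identity. For $m=0$ the word is empty, and no step starts or ends there.

Let $m\ge1$, and let $\pi$ denote the sweep that starts with the empty $m$-column. Consider a step $xry\colon xuy\to xvy$ in letters $\le m$. Apply Lemma 4 to $r$ and the column reached after sweeping through $x$. By (3) and interchange,
$$xry;\ \pi(xvy)=\pi(xuy);\ \bar xz\bar y\,\bar C,$$
where $\bar C$ is the common final column.

Compose these equations, or their inverses, along a closed zigzag $f$ at a word $w$ in letters $\le m$. This gives
$$f;\pi(w)=\pi(w);\bar f\,\bar C$$
for some automorphism $\bar f$ of $\bar w$. The letters of $\bar w$ are $\le m-1$, so $\bar f=1$ by induction. Hence $f=1$. Thus $\mathcal G$ is thin, and Lemma 1 applies. ∎

### 4.3 One family is redundant

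**Proposition 5.** *Equation* (H4) *follows from* (H2) *and* (H3)*. It can therefore be omitted from Theorem B.*

*Proof.* Precompose both sides of (H4) with the invertible step $3\underline{323}3\to32323$. Applying (H2) and then (H3) turns the first side into
$$332\underline{33}\to\underline{33}23\to\underline{323}\to232 .$$
Applying (H3) and then (H2) turns the second side into
$$\underline{33}233\to32\underline{33}\to\underline{323}\to232 .$$
These are equal by interchange. ∎
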